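\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\KL}{\mathfrak{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dW}{\mathsf{W}}

\begin{document}

\title[Iterated Mazur satellites of general companions]{Infinite-rank summands from iterated Mazur satellites of general companions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local equivalence class of the $UV=0$ knot Floer complex of the Mazur satellite $M(K)$ for every knot $K$. We deduce that the iterates $M^n(K)$, $n\geq 1$, are linearly independent in the smooth concordance group whenever $\epsilon(K)\neq 0$. From the third iterate on, they are a basis of a direct summand whenever $\tau(K)>0$ or $\epsilon(K)=-1$. This extends a theorem of W.~Chen, in which the companion is the sum of two Whitehead doubles of the trefoil.
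\end{abstract}
\maketitle

\section{Introduction}
Two oriented knots in $S^3$ are \emph{smoothly concordant} if they cobound a smooth annulus in $S^3\times[0,1]$. Connected sum makes the concordance classes into an abelian group $\cC$, the \emph{smooth knot concordance group}. The inverse of $K$ is its reversed mirror image $-K$.

A knot $P$ in the solid torus, called a \emph{pattern}, acts on the set $\cC$. Tying the solid torus into a \emph{companion} $K$ with the Seifert framing turns $P$ into the \emph{satellite} $P(K)$. If the framing $t\in\Z$ is used instead, we write $P_t(K)$. This paper is about the Mazur pattern $M$, with the chirality used in \cite{Lev16,Che20}. Feller, Park and Ray asked whether the iterates $M^n(K)$ of some knot $K$ are independent, or even a basis of a summand of $\cC$ \cite[Question 1.7]{FPR}. We study the version of their question in which the companion is given.

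\begin{que}\label{que}
For which knots $K$ are the iterates $M^n(K)$ linearly independent in $\cC$? For which $K$ do they span a direct summand?
\end{que}

Ray showed that the iterates of suitable knots are distinguished by $\tau$ \cite{Ray}. Levine then computed $\tau(M(K))$ and $\epsilon(M(K))$ for all $K$ \cite{Lev16}; see \cite{PW,Bod,PX} for twisted and generalized Mazur patterns. W.~Chen answered the question of Feller, Park and Ray \cite{Che20}. Let $T$ be the right-handed trefoil and $D$ its positive Whitehead double. He proved that $\{M^n(D\#D)\}_{n\geq1}$ is a basis of a summand of $\cC$. His induction applies to those companions whose knot Floer complex is locally equivalent to one of the five-generator staircases $C(1,-k,k,-1)$. Our main theorem needs only conditions on $\tau$ and $\epsilon$.

\begin{thm}\label{main}
Let $K$ be a knot in $S^3$.
\begin{enumerate}
\item If $\epsilon(K)\neq0$, the knots $\{M^n(K)\}_{n\geq1}$ are linearly independent in $\cC$. If also $\epsilon(K\#-T)\neq0$, then so are $\{M^n(K)\}_{n\geq0}$.
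\item If $\tau(K)>0$ or $\epsilon(K)=-1$, the knots $\{M^n(K)\}_{n\geq3}$ are a basis of an infinite-rank summand of $\cC$.
\item If $\tau(K)>0$ and $\epsilon(K\#-T)=1$, the knots $\{M^n(K)\}_{n\geq1}$ are a basis of an infinite-rank summand of $\cC$.
\end{enumerate}
\end{thm}

Chen's theorem is the case $K=D\#D$ of (3). Part (2) applies to at least one of $K$ and $-K$ for every knot with $\epsilon(K)\neq0$. It includes companions, such as the left-handed trefoil, for which $\tau(M^n(K))=0$ for all $n\geq1$. The proof allows any framing.

\begin{thm}\label{twisted}
For each $t\in\Z$, Theorem \ref{main} holds with $M_t$ in place of $M$ and with $2\tau(K)>t$ in place of $\tau(K)>0$. In particular, for every knot $K$ and every $t<2\tau(K)$, the knots $\{M_t^n(K)\}_{n\geq3}$ are a basis of a summand of $\cC$.
\end{thm}

Like Chen, we work in the local equivalence group $\KL$ of Dai, Hom, Stoffregen and Truong \cite{DHST}, whose elements are finite sequences of integers. We add two ingredients. The first is a rule that produces the sequence of $M_t(K)$ from that of an arbitrary $K$ (Theorem \ref{formula}). We derive it from the immersed-curve pairing theorem of Chen and Hanselman \cite{CH}. That theorem, like the formula of D.~Chen, Zemke and Zhou \cite{CZZ}, computes the complex of any given satellite, and our task is to extract its local class in a form that can be iterated. The second ingredient is a further supply of homomorphisms. The homomorphisms $\varphi_j$ used in \cite{Che20} do not exhibit a summand even for the torus knot $T_{2,7}$ (Example \ref{examples}). We show that cutting a sequence off at its first long horizontal arrow is an endomorphism of $\KL$, and we compose the $\varphi_j$ with such truncations.

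Part (1) of Theorem \ref{main} is the most that $\KL$ can give. If $\epsilon(K)=0$, every iterate is trivial in $\KL$, and if $\epsilon(K\#-T)=0$, then $M(K)$ and $K\#K$ agree in $\KL$. Among knots with $\epsilon\neq0$, we do not obtain a summand when $\epsilon(K)=1$ and $\tau(K)\leq0$. In the corresponding range for twisted patterns, all the iterates can be divisible by two in $\KL$. We also give a symmetric complex over $\F[U,V]$ which, if it comes from a knot, yields the same behaviour for $M$ itself.

\paragraph*{\textbf{Organization.}} Section \ref{sec:prelim} collects the facts we use about knot Floer complexes and immersed curves. Section \ref{sec:proof} states the satellite rule and deduces Theorems \ref{main} and \ref{twisted} from it. The rule is proved in Section \ref{sec:formula}, apart from a count of bigons that is carried out in Section \ref{sec:bigons}. Section \ref{sec:remaining} discusses the remaining case.

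\section{Preliminary}\label{sec:prelim}
\subsection{Knot-like complexes and local equivalence}
We use the conventions of \cite{DHST}. Let $\F=\Z/2$ and $\cR=\F[U,V]/(UV)$, where $U$ and $V$ have bigradings $(gr_U,gr_V)=(-2,0)$ and $(0,-2)$. The Alexander grading is $A=\frac12(gr_U-gr_V)$. A finitely generated, free, bigraded complex $C$ over $\cR$ is \emph{knot-like} if, modulo torsion, $H_*(C/U)$ is a copy of $\F[V]$ in $gr_U=0$ and $H_*(C/V)$ is a copy of $\F[U]$ in $gr_V=0$. If $C$ is \emph{reduced}, meaning that $\partial\equiv0$ modulo $(U,V)$, we write $\partial_U$ and $\partial_V$ for the parts of $\partial$ divisible by $U$ and by $V$.

A \emph{local map} $C\to C'$ is a homogeneous chain map that preserves $gr_U$ and is an isomorphism on $H_*(\,\cdot\,/U)$ modulo torsion. We write $C\leq C'$ if there is one. Two complexes are \emph{locally equivalent} if there are local maps in both directions. The equivalence classes form an abelian group $\KL$ under tensor product, and $K\mapsto[K]:=[CFK_\cR(K)]$ is a homomorphism $\cC\to\KL$.

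\begin{defn}
Let $a=(a_1,\dots,a_m)$ be a sequence of nonzero integers, with $m\geq0$ even. The \emph{standard complex} $C(a)$ has generators $x_0,\dots,x_m$ and one \emph{arrow} of \emph{length} $|a_i|$ between $x_{i-1}$ and $x_i$ for each $i$. This arrow ends at $x_{i-1}$ if $a_i>0$ and at $x_i$ if $a_i<0$. It is \emph{horizontal} for odd $i$ and \emph{vertical} for even $i$. A horizontal arrow of length $k$ from $x$ to $y$ contributes $U^ky$ to $\partial x$, and is written $x\to U^ky$. A vertical one contributes $V^ky$.
\end{defn}

\begin{thm}[\cite{DHST}, Proposition 1.2, Theorem 1.3 and Sections 3--7]\label{dhst}
\leavevmode
\begin{enumerate}
\item Each knot-like complex is locally equivalent to exactly one standard complex, and up to homotopy equivalence it contains that complex as a direct summand.
\item The group $\KL$ is totally ordered by $\leq$, and hence torsion-free. The order is lexicographic in the sequences, padded with zeros, where the integers are ordered by $-1<^!-2<^!\cdots<^!0<^!\cdots<^!2<^!1$.
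\item For each $j\geq1$, the number
\[\varphi_j(a)=\#\{i\text{ odd}:a_i=j\}-\#\{i\text{ odd}:a_i=-j\}\]
defines a homomorphism $\KL\to\Z$.
\item If $a$ is the sequence of a knot $K$, then $a_{m+1-i}=-a_i$, and $\tau(K)=\sum_j j\varphi_j(a)=A(x_0)=-A(x_m)$. Moreover, $\epsilon(K)$ is the sign of $a_1$, or $0$ if $a$ is empty.
\end{enumerate}
\end{thm}

We identify elements of $\KL$ with their sequences. A standard summand of a knot-like complex represents its class, because the inclusion and the projection are local maps. Exchanging $U$ and $V$ commutes with direct sums and tensor products, so it induces an automorphism
\[\rho(a_1,\dots,a_m)=(-a_m,\dots,-a_1)\]
of $\KL$.

We need one constraint on the sequences of knots. It is of the same kind as those in \cite[Lemmas 3.7 and 3.8]{Hom} and \cite{Che20}, and is proved in the same way.

\begin{lem}\label{realizable}
Let $x\to Uy$ be a horizontal arrow of length one in the standard complex of a knot. If no vertical arrow ends at $y$, then a vertical arrow starts at $x$. The same holds with horizontal and vertical exchanged.
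\end{lem}
\begin{proof}
Take a reduced model of the knot Floer complex over $\F[U,V]$. Modulo $UV$ it has the standard complex as a summand. Lift a homogeneous basis adapted to this splitting. The nonzero entries of the differential are then monomials different from $1$.

Suppose first that there is an arrow $y\to V^lu$. As $\partial^2x=0$, there is a second two-step path from $x$ to $u$, of total weight $UV^l$. One of its steps is a power of $V$. It is not the second step, since the only vertical arrow into $u$ comes from $y$. So a vertical arrow starts at $x$.

Otherwise $y=x_0$ and $x=x_1$, and we must exclude an arrow $u\to V^lx$. Such an arrow would give a second path from $u$ to $y$ of weight $UV^l$. Its first step is not a power of $V$, since the only vertical arrow from $u$ goes to $x$. Its second step is not a power of $V$ either, by hypothesis. This is impossible.
\end{proof}

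\subsection{Immersed curves and satellites}
Let $\Sigma$ be the torus obtained from a square by identifying opposite sides. Let $\lambda$ be the horizontal side, $\mu$ the vertical side, and $\Gamma=\lambda\cup\mu$. We write paths in $\Gamma$ with the compass letters $\mathsf N,\mathsf S=\dN^{-1},\dE,\dW=\dE^{-1}$.

Identify $\Sigma$ with the boundary of the exterior of $K$, so that $\mu$ is the meridian and $\lambda$ is the $t$-framed longitude. The bordered Floer invariant of the exterior is an immersed multicurve in a thin neighbourhood of $\Gamma$. It is obtained from $CFK_\cR(K)$ by \cite[Theorem 11.26]{LOT}; see \cite[Section 4]{HRW}. The standard summand $C(a)$ gives one component $\alpha$, with trivial local system, which follows the closed path
\begin{equation}\label{word}
\dE\,\dN^{-a_1}\,\dW\,\dN^{a_2}\,\dE\,\dN^{-a_3}\cdots\dW\,\dN^{a_m}\,\dE\,\dN^{d},\qquad d=2\tau(K)-t.
\end{equation}
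The horizontal edges of this path correspond to $x_0,\dots,x_m$, and we give them the same names. Each power of $\dN$ in \eqref{word} is called a \emph{run}. Thus every arrow has a run, and there is one more run if $d\neq0$.

A genus-one doubly pointed bordered diagram of a pattern consists of an embedded curve $\beta\subset\Sigma$ and two points $z,w$ inside the square.

\begin{thm}[\cite{CH}, Theorem 1.1, Remark 1.2 and Section 6]\label{pairing}
Let $(\beta,z,w)$ be such a diagram of a pattern $P$. Take the free $\cR$-module on the intersections of $\beta$ with the multicurve of $K$, and let the differential count immersed bigons with convex corners, weighted by $U^{n_w}V^{n_z}$. This complex is bigraded homotopy equivalent to $CFK_\cR(P_t(K))$.
\end{thm}

A bigon goes from $x$ to $y$ if it lies on the right as one travels along its $\beta$-side from $x$ to $y$. The points of $\alpha\cap\beta$ span a direct summand of the complex in Theorem \ref{pairing}. We denote it by $\cG$.

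\section{Proof of Theorems \ref{main} and \ref{twisted}}\label{sec:proof}
Both theorems will follow from a description of $[M_t(K)]$ for all $K$. Fix $t$, let $a$ be the sequence of $K$, and let $d=2\tau(K)-t$.

\begin{defn}
A generator of $C(a)$ is \emph{active} if an arrow starts at it, or if it is $x_0$ or $x_m$ and $d>0$. Every other generator is a \emph{sink}. A \emph{source} is a generator at which two arrows start. An arrow is \emph{short} if it has length one and ends at an active generator. The \emph{clusters} are the components of the graph whose vertices are the active generators and whose edges are the short arrows.
\end{defn}

A generator at which two arrows end is a sink. Lemma \ref{realizable} therefore shows that
\begin{equation}\label{short}
\text{every short arrow starts at a source.}
\end{equation}
So a cluster is a \emph{singleton}, a \emph{pair} (a source with one short arrow), or a \emph{triple} (a source with two). No arrow enters a pair or a triple from outside, so
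\begin{equation}\label{notshort}
\text{an arrow that is not short ends at a sink or at a singleton.}
\end{equation}

\begin{thm}\label{formula}
The sequence of $M_t(K)$ is obtained from $a$ by the following two operations, where sinks and clusters are those of $C(a)$.
\begin{enumerate}
\item Add one to the length of every arrow that ends at a sink.
\item For each singleton and each triple, with first generator $x_i$, insert the two entries $1,-1$ after $a_i$ (at the beginning if $i=0$).
\end{enumerate}
Moreover, $\tau(M_t(K))$ is $\tau(K)+1$ if $x_0$ is active, and $\tau(K)$ if $x_0$ is a sink.
\end{thm}

For $t=0$ the last sentence is Levine's formula \cite[Theorem 1.4]{Lev16}. We will often use that an arrow which is not short has length at least two after operation (1).

\begin{exam}\label{examples}
Let $t=0$. The sequence $(1,-k,k,-1)$ has two pairs and one sink. It is sent to $(1,-k-1,k+1,-1)$, which is the inductive step of \cite{Che20}. The sequence $[T]=(1,-1)$ is a single triple, so $[M(T)]=(1,-1,1,-1)=2[T]$. For $n\geq2$ the rule gives
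\begin{align*}
[M^n(-T)]&=(n,\,-1,\,-n-1,\,n+1,\,1,\,-n),\\
[M^n(T_{2,7})]&=(1,\,-n-1,\,n+1,\,1,\,-n+1,\,n-1,\,-1,\,-n-1,\,n+1,\,-1).
\end{align*}
Thus $\bigoplus_j\varphi_j$ sends $M^n(T_{2,7})$ to $2\mathbf e_{n+1}-\mathbf e_{n-1}$. These vectors do not span a summand of $\bigoplus_j\Z$, since the quotient contains $\Z[1/2]$.
\end{exam}

The proof of Theorem \ref{formula} also gives an inequality.

\begin{prop}\label{inequality}
If $x_0$ is active, then $[K]+[T]\leq[M_t(K)]$.
\end{prop}

We prove these two statements in Sections \ref{sec:formula} and \ref{sec:bigons}. First we construct the homomorphisms that we need and deduce the main theorems.

\subsection{Truncation homomorphisms}
For $j\geq1$, let $\tr_j(a)=(a_1,\dots,a_{i-1})$, where $i$ is the first odd index with $|a_i|>j$. If there is no such index, let $\tr_j(a)=a$. The next proof weakens local equivalence by working modulo a power of $U$, in the spirit of the almost local equivalence of \cite{DHST2}.

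\begin{prop}\label{truncation}
The map $\tr_j\colon\KL\to\KL$ is a homomorphism.
\end{prop}
\begin{proof}
The definition of a local map makes sense for maps $C/U^{j+1}\to C'/U^{j+1}$. Write $C\sim_jC'$ if there are such maps in both directions. This equivalence relation is implied by local equivalence. It respects tensor products, by the K\"unneth formula over $\F[V]$. Modulo $U^{j+1}$, the complex $C(\tr_ja)$ is the summand of $C(a)$ containing $x_0$, up to a shift of $gr_V$. Hence $X\sim_j\tr_jX$ for all $X\in\KL$, and so
\begin{equation}\label{trsum}
\tr_j(X+Y)\sim_j\tr_jX+\tr_jY.
\end{equation}

Let $\KL_j$ be the set of sequences whose horizontal arrows have length at most $j$. Equivalently, $U^j$ annihilates the torsion of $H_*(C(a)/V)$. This condition passes to tensor products and to summands, so both sides of \eqref{trsum} lie in $\KL_j$. It remains to show that, for $b,b'\in\KL_j$, a local map $f\colon C(b)/U^{j+1}\to C(b')/U^{j+1}$ yields a local map $F\colon C(b)\to C(b')$.

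Regard the values of $f$ on generators as elements of $C(b')$ of degree at most $j$ in $U$. For a horizontal arrow $x\to U^ky$ of $C(b)$ we have $\partial_Uf(x)=U^kf(y)+U^{j+1}\xi$ for some homogeneous $\xi$. Put
\[F(x)=f(x),\qquad F(y)=f(y)+U^{j+1-k}\xi.\]
Then $\partial_UF(x)=U^kF(y)$, and consequently $\partial_UF(y)=0$.

The last generator $x$ of $C(b)$ satisfies $\partial_Uf(x)\equiv0$ modulo $U^{j+1}$. As $b'\in\KL_j$, no generator at which a horizontal arrow starts has coefficient $1$ in $f(x)$. Let $F(x)$ be $f(x)$ with all terms divisible by $U$ deleted. Then $\partial_UF(x)=0$.

So $F$ commutes with $\partial_U$. Since $F\equiv f$ modulo $U$ and $UV=0$, it also commutes with $\partial_V$ and is local.
\end{proof}

We obtain homomorphisms $\KL\to\Z$ by setting
\[\psi_j=\varphi_j\circ\rho\circ\tr_1,\qquad\theta_j=\varphi_j\circ(\rho\circ\tr_1\circ\rho)\circ\tr_j.\]
The number $\psi_j(a)$ is a signed count of the vertical arrows of length $j$ in $\tr_1(a)$, with $\psi_j(1,-j)=1$. To find $\theta_j(a)$, take the part of $\tr_j(a)$ after its last vertical arrow of length at least two (all of it if there is none), and apply $\varphi_j$. Both numbers vanish when $j>\max_i|a_i|$.

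\begin{lem}\label{criterion}
Let $K_n$, $n\geq n_0$, be knots. Let $h_n=\psi_{n+s}$ for all $n$, or $h_n=\theta_{n+s}$ for all $n$, where $s\geq0$ is fixed. Suppose that $h_n[K_n]=1$ and that $h_{n'}[K_n]=0$ for $n'>n$. Then the $K_n$ are a basis of a summand of $\cC$.
\end{lem}
\begin{proof}
The $h_n$ define a homomorphism $\cC\to\bigoplus_{n\geq n_0}\Z$. By triangularity, the images of the $K_n$ are a basis of the target.
\end{proof}

\subsection{Proof of the main theorems assuming Theorem \ref{formula}}
Write $X_n=[M_t^n(K)]$. The sinks and clusters of $X_n$ are defined using the number $2\tau(M_t^n(K))-t$. By Theorem \ref{formula}, this number never decreases with $n$, and it does not change when the first generator is a sink.

\begin{lem}\label{stable}
For $n\geq1$, the sequence $X_n$ has no singletons, and each of its arrows is short or ends at a sink. For $n\geq2$, all its clusters are pairs. For $n\geq3$, the arrows ending at sinks are exactly those of length at least two, and $X_{n+1}$ is obtained from $X_n$ by lengthening each of them by one.
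\end{lem}
\begin{proof}
We follow the generators through one application of Theorem \ref{formula}. A sink remains a sink. The end of a short arrow is active either because an arrow starts at it, or because it is $x_0$ or $x_m$ and $d>0$. Both reasons persist. So a pair remains a pair, as the other arrow from its source now has length at least two. A triple becomes a staircase $(1,-1,1,-1)$ with active ends, which consists of two pairs and a sink. A singleton becomes a source with two arrows of length one. At least one of their ends is active, so we get a triple, or a pair and a sink.

Thus no singletons are produced, and triples are produced only by singletons. With \eqref{notshort}, this proves the first two statements. It follows that from $X_2$ on nothing is inserted and the sinks and pairs stay the same. This gives the last statement.
\end{proof}

Next we compute $\tr_1X_n$. Suppose that $d>0$ and that a sequence begins with $(1,-k,l)$, where $k,l>0$. Then $\{x_0,x_1\}$ is a pair and $x_2$ is a sink, so the next sequence begins with $(1,-k-1,l+1)$. Also $a_1=1$ implies $a_2<0$, by Lemma \ref{realizable}. So when $d>0$ and $a_1>0$ there are three cases, with $k,l>0$.
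\begin{itemize}
\item[(a)] $a_1\geq2$. Then $x_0$ is a singleton and $X_1=(1,-1,a_1,\dots)$. Hence $\tr_1X_n=(1,-n)$ for $n\geq1$.
\item[(b)] $a=(1,-k,l,\dots)$. Then $\tr_1X_n=(1,-k-n)$ for $n\geq1$.
\item[(c)] $a=(1,-k,-l,\dots)$, or $a=(1,-1)$ and $k=1$. Then $x_2$ is active. It is a singleton if $k\geq2$, and $\{x_0,x_1,x_2\}$ is a triple if $k=1$. An arrow starting at $x_2$ is not short, by \eqref{short}. Hence $\tr_1X_1=(1,-k,1,-1)$, and $\tr_1X_n=(1,-k-n+1)$ for $n\geq2$.
\end{itemize}
We add a fourth case, in which $d$ is arbitrary.
\begin{itemize}
\item[(d)] $a_1<0$. The first arrow is not short, by \eqref{short}, so $x_0$ is a singleton. Hence $X_1=(1,-1,-l,\dots)$ with $l\geq2$, and $\tr_1X_1=(1,-1)$.
\end{itemize}

\begin{proof}[Proof of Theorems \ref{main} and \ref{twisted}]
Theorem \ref{main} is the case $t=0$ of Theorem \ref{twisted}, which we prove in four steps.

\textbf{Step 1.} \emph{If $\epsilon(K)\neq0$, then $X_1\neq0$, and every linear relation among $X_0,X_1,\dots$ involves only $X_0$ and $X_1$.} The sequence $a$ is nonempty, hence so is each $X_n$. Let $\ell_n$ be the greatest length of an arrow of $X_n$. By symmetry it is attained by a horizontal arrow. Theorem \ref{formula} gives $\ell_0\leq\ell_1$.

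We claim that $\ell_n<\ell_{n+1}$ for $n\geq1$. If $\ell_n\geq2$, this follows from Lemma \ref{stable}. If $\ell_n=1$, it suffices to find a sink in $X_n$. In this case $X_{n-1}$ has no sinks and all its arrows have length one. It is therefore a single triple, and $X_n=(1,-1,1,-1)$ has a sink.

Now suppose that $\sum_{i\leq n}c_iX_i=0$ with $n\geq2$. Apply $\mathrm{id}-\tr_j$ with $j=\ell_{n-1}$. This homomorphism kills $X_0,\dots,X_{n-1}$ but not $X_n$. Since $\KL$ is torsion-free, $c_n=0$.

\textbf{Step 2.} \emph{If $X_0\neq0$ and $X_0\neq[T]$, then $X_0$ and $X_1$ are independent.} If $x_0$ is a sink, then $a_1>0$ and $X_1$ begins with $a_1+1$. So $\tr_{a_1}$ kills $X_1$ but not $X_0$, and we are done.

If $x_0$ is active, we are in one of the cases (a)--(d). We have $X_1>0$, and $X_0<X_1$ by Proposition \ref{inequality}. Suppose that $X_0$ and $X_1$ are dependent. Except in case (c) with $k=1$, there is a $j$ with $\psi_j(X_1)=1$. Then $X_0=gX_1$ for $g=\psi_j(X_0)$. The inequalities and $X_0\neq0$ force $g<0$. Applying $\tau$ gives $\tau(K)=g(\tau(K)+1)$, so $-1<\tau(K)<0$. This is absurd.

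In case (c) with $k=1$ we have $\psi_1(X_1)=2$, so $2X_0=gX_1$ for $g=\psi_1(X_0)$. Here $0<X_0<X_1$, so $g=1$. Proposition \ref{inequality} now gives $[T]\leq X_0$, while the lexicographic order gives $X_0\leq[T]$. So $X_0=[T]$, contrary to assumption.

Since $\epsilon(K\#-T)=0$ exactly when $X_0=[T]$, Steps 1 and 2 prove part (1).

\textbf{Step 3.} \emph{Summands from the $\psi_j$.} We apply Lemma \ref{criterion} with $h_n=\psi_n$ in case (a), $h_n=\psi_{n+k}$ in case (b), and $h_n=\psi_{n+k-1}$ in case (c). We may take $n_0=1$, except in case (c) with $k=1$, where we take $n_0=2$. If $\epsilon(K\#-T)=1$, then $X_0>[T]$, so $a_1>0$ and the exceptional case does not occur. This proves part (3).

Under the hypothesis of part (2), the generator $x_0$ is active, and $X_1$ begins with $1$. If $d+2>0$, the previous paragraph applies to the companion $M_t(K)$ with $n_0=2$, and part (2) follows.

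\textbf{Step 4.} \emph{Summands from the $\theta_j$.} It remains to treat $a_1<0$ and $d+2\leq0$. In $X_1=(1,-1,-l,\dots)$, where $l\geq2$, the generators $x_0$ and $x_3$ are sinks and $\{x_1,x_2\}$ is a pair. Hence the first and last generators of $X_n$ are sinks for all $n\geq1$, and
\[X_n=(n,\,-1,\,-l-n+1,\dots).\]
So $\tr_nX_n=(n,-1)$ and $\theta_n(X_n)=1$. By the last statement of Lemma \ref{stable}, for each $i\geq0$ the number $c_i=\theta_{n+i}(X_n)$ is the same for all $n\geq3$. We have $c_0=1$, and $c_i=0$ for large $i$.

We claim that each $c_i$ is $0$ or $1$. Let $n\geq3$, write $X_n=(b_1,b_2,\dots)$, and let $x_r$ be the last generator of $\tr_{n+i}X_n$. Here $r\geq2$ is even. If $x_r$ is a sink of $X_n$, then $|b_r|\geq2$, and $c_i=0$.

Otherwise $x_r$ is not the last generator of $X_n$, so its horizontal arrow has length greater than $n+i$. Its cluster is therefore the pair $\{x_{r-1},x_r\}$. The horizontal arrow at $x_{r-1}$ is not short, so it ends at a sink, which must be $x_{r-2}$. Thus $b_{r-1}>0$, and either $r=2$ or $|b_{r-2}|\geq2$. It follows that $c_i=\varphi_{n+i}(b_{r-1},b_r)\in\{0,1\}$.

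Let $s$ be the largest index with $c_s\neq0$. Then $c_s=1$, and Lemma \ref{criterion} applies with $h_n=\theta_{n+s}$ and $n_0=3$.
\end{proof}

\subsection{Proof of Theorem \ref{formula} modulo a lemma}\label{sec:formula}
Mark eight points on $\mu$, numbered from bottom to top, and one point $O$ on $\lambda$. Write $L_i$ and $R_i$ for the copies of the $i$-th point on the left and right sides of the square. Let $\beta$ be the curve of Figure \ref{fig}. Starting at the bottom, it consists of the nine arcs
\begin{equation}\label{arcs}
OR_1,\ \ L_1L_4,\ \ R_4L_7,\ \ R_7R_6,\ \ L_6R_3,\ \ L_3L_2,\ \ R_2L_5,\ \ R_5R_8,\ \ L_8O.
\end{equation}
The points $z$ and $w$ lie in the half-discs cut off by $L_3L_2$ and $R_7R_6$. We call the three arcs that join the left side to the right side \emph{stripes}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.55]
\draw[gray] (0,0) rectangle (9,9);
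\foreach \i in {1,...,8}{
\node[left] at (0,\i) {\small $L_{\i}$};
\node[right] at (9,\i) {\small $R_{\i}$};}
\node[below] at (4.5,0) {\small $O$};
\node[above] at (4.5,9) {\small $O$};
\begin{scope}[thick,blue]
\draw (4.5,0) .. controls (4.5,1) and (6,1) .. (9,1);
\draw (4.5,9) .. controls (4.5,8) and (3,8) .. (0,8);
\draw (0,1) arc[start angle=-90,end angle=90,x radius=2.2,y radius=1.5];
\draw (0,2) arc[start angle=-90,end angle=90,x radius=1.4,y radius=0.5];
\draw (9,8) arc[start angle=90,end angle=270,x radius=2.2,y radius=1.5];
\draw (9,7) arc[start angle=90,end angle=270,x radius=1.4,y radius=0.5];
\draw (0,5) to[out=0,in=180] (9,2);
\draw (0,6) to[out=0,in=180] (9,3);
\draw (0,7) to[out=0,in=180] (9,4);
\end{scope}
\node at (0.65,2.5) {$z$};
\node at (8.35,6.5) {$w$};
\end{tikzpicture}
\caption{The curve $\beta$. The curve $\alpha$ runs close to the sides of the square.}\label{fig}
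\end{figure}

Let $P$ be the pattern with this diagram. As $\beta$ meets $\lambda$ once, $P$ and a meridian of the solid torus form a two-bridge link. A diagram with $r$ nested arcs around each basepoint and $s$ stripes gives the link $b(4r+2s,\pm(2r-1))$ \cite[Section 5]{Che19}, so ours gives $b(14,\pm3)$. Up to mirror image this is the link $b(14,5)$ of the Mazur pattern \cite[Section 4]{PX}, since $3\cdot5\equiv1$ modulo $14$. Orientations of knots do not affect $CFK_\cR$, so we may regard $P$ as either $M$ or its mirror image. We will prove Theorem \ref{formula} and Proposition \ref{inequality} for $P$. This gives $\epsilon(P(T))=1$, whereas the mirror pattern gives $-\epsilon(M(-T))=-1$ by \cite[Theorem 1.4]{Lev16}. Hence $P=M$.

The complex $\cG$ has one generator $x$ for each horizontal edge $x$ of the path \eqref{word}. It has eight generators $e_1,\dots,e_8$, from bottom to top, for each vertical edge $e$. Among the two edges of \eqref{word} adjacent to $x$, let $p(x)$ be the one going up from the right end of $x$, and let $q(x)$ be the one going down from the left end, when there are such edges. By \eqref{word}:
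\begin{itemize}
\item $p(x)$ exists exactly when a horizontal arrow starts at $x$, or $x=x_m$ and $d>0$;
\item $q(x)$ exists exactly when a vertical arrow starts at $x$, or $x=x_0$ and $d>0$.
\end{itemize}
So $x$ is active exactly when one of them exists. Terms that refer to a nonexistent edge or arrow are to be read as zero.

\begin{lem}\label{bigons}
Modulo $V$, the differential of $\cG$ consists of exactly the following terms.
\begin{itemize}
\item[(i)] $e_3\to Ue_4$, $e_2\to Ue_1$, $e_6\to Ue_7$ and $e_5\to Ue_8$, for every vertical edge $e$.
\item[(ii)] $x\to p(x)_1$ and $x\to q(x)_8$, for every horizontal edge $x$.
\item[(iii)] $e_2\to U^2e'_1$ if $\alpha$ continues from the top of $e$ northwards along $e'$, and $e_2\to U^2y$ if it continues westwards along $y$.
\item[(iv)] $e_2\to Uf_5$, $e_3\to Uf_6$ and $e_4\to Uf_7$, if $\alpha$ continues from the top of $e$ westwards along $y$, and $f=q(y)$ exists.
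\item[(v)] $q(x)_2\to U^3q(y)_4$, for every short horizontal arrow $x\to Uy$.
\end{itemize}
\end{lem}

We prove this in Section \ref{sec:bigons}. Rotating the square by $\pi$ preserves $\beta$ and exchanges $z$ with $w$. So the differential modulo $U$ is given by the same list after exchanging $U$ with $V$, the index $i$ with $9-i$, $p$ with $q$, horizontal arrows with vertical arrows, and each direction with its opposite. As $UV=0$, the two lists determine $\cG$.

\begin{proof}[Proof of Theorem \ref{formula}]
We split a standard complex off $\cG$ in three steps. All the elements we define are homogeneous, as the displayed differentials show.

\textbf{Step 1.} \emph{A subcomplex $C'$.} For each active $x$ we have $\partial x=p(x)_1+q(x)_8$. Let $\overline\cG$ be the quotient of $\cG$ by all these $x$ and $\partial x$. It is free and homotopy equivalent to $\cG$. For active $x$, let $e^1=p(x),e^2,\dots$ be the edges of the run containing $p(x)$, going up. Let $f^1=q(x),f^2,\dots$ be the edges of the run containing $q(x)$, going down. Define elements of $\overline\cG$ by
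\[
x^U=q(x)_5+\sum_iU^{i-1}e^i_2,\qquad x^V=p(x)_4+\sum_iV^{i-1}f^i_7,\qquad x^\circ=p(x)_3+q(x)_6.
\]
For a sink $x$, put $x^U=Ux$, $x^V=Vx$ and $x^\circ=0$.

Suppose that $x$ is active and that $\partial x=U^ky+V^ly'$ in $C(a)$, where either term may be absent. We claim that
\begin{equation}\label{model}
\begin{aligned}
\partial x^U&=U^ky^U+[Vy'^U],\\
\partial x^V&=V^ly'^V+[Uy^V],\\
\partial x^\circ&=Ux^V+Vx^U+[Uy^\circ]+[Vy'^\circ].
\end{aligned}
\end{equation}
Here a bracketed term involving $y$ or $y'$ is present exactly when the arrow from $x$ to that generator is short.

By symmetry it is enough to check $\partial_U$. The edge $p(y)$ does not exist. So if $y$ is active, then $y^U=q(y)_5$, $y^\circ=q(y)_6$ and $Uy^V=Uq(y)_7$. Item (iv) applies to $e=p(x)$ exactly when $x\to U^ky$ is short. Together with (i), this gives the second and third lines.

In $\partial_Ux^U$, the term $U(q(x)_8+e^1_1)$ vanishes in $\overline\cG$, and the terms $U^ie^i_1$ with $i\geq2$ cancel in pairs by (i) and (iii). Only the terms coming from the top of the run are left. For the run of an arrow $x\to U^ky$ they are $U^{k+1}y+U^kq(y)_5$. This equals $U^ky^U$, because $y=0$ in $\overline\cG$ if $y$ is active, and $q(y)$ does not exist if $y$ is a sink. For the run $\dN^d$ there are no such terms, since (v) does not apply to $q(x_0)$ by \eqref{short}. This proves \eqref{model}.

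Let $C'\subset\overline\cG$ be the subcomplex spanned by the sinks and by $x^U,x^V,x^\circ$ for active $x$.

\textbf{Step 2.} \emph{The subcomplex $C'$ is a summand, freely generated by these elements.} Let $e$ be a vertical edge. Put $\bar e_4=e_4+f_6$ if $e$ is as in (iv), and $\bar e_4=e_4$ otherwise. We have $\partial e_2=U\bar e_1$, where $\bar e_1$ is congruent modulo $U$ to $e_1+f_5$ in the first case and to $e_1$ in the second. We claim that
\[\partial e_3=U\bar e_4+Ve_2,\qquad\partial e_2=U\bar e_1,\qquad\partial\bar e_4=V\bar e_1.\]
This can be read off from the two lists, provided that $\partial f_6=Uf_7+Vf_5$ in the first case. A further term in $\partial f_6$ would come from the rotated form of (iv). It would mean that $f$ is the run of a short vertical arrow starting at $y$. But $y$ is not a source, since $p(y)$ does not exist, so \eqref{short} rules this out.

Both $U$ and $V$ annihilate $\partial\bar e_1$, so $\partial\bar e_1=0$. Thus $\bar e_1,e_2,e_3,\bar e_4$ span a subcomplex $B(e)$. Rotation gives a subcomplex $B'(e)$ spanned by $\bar e_8,e_7,e_6,\bar e_5$.

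For each active $x$, discard $B(p(x))$ if $p(x)$ exists, and discard $B'(q(x))$ otherwise. We claim that the generators of the remaining subcomplexes and those of $C'$ together form a basis of $\overline\cG$. It suffices to check this modulo $(U,V)$. The corrections $f_5=y^U$ and $f_6=y^\circ$ are generators of $C'$, as are their rotated versions, so we may ignore the bars. Modulo $(U,V)$, the elements $\partial x,x^U,x^\circ,x^V$ are
\[p(x)_1+q(x)_8,\qquad p(x)_2+q(x)_5,\qquad p(x)_3+q(x)_6,\qquad p(x)_4+q(x)_7.\]
Substituting these for the four discarded generators is a triangular change of basis in $\cG/(U,V)$. The claim follows.

\textbf{Step 3.} \emph{Removing the bracketed terms.} We keep every sink, and we keep all three generators of every singleton.

Consider a pair $\{x,y\}$. By symmetry we may assume that $\partial x=Uy+V^ly'$, where the first arrow is short and the second is not. Then $\xi=V^{l-1}y'^V$ is a cycle divisible by $V$. By \eqref{model},
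\[
\partial x^\circ=U(x^V+y^\circ)+Vx^U,\quad\partial(x^V+y^\circ)=V(y^U+\xi),\quad\partial x^U=U(y^U+\xi).
\]
So $x^\circ$, $x^V+y^\circ$, $x^U$ and $y^U+\xi$ span a subcomplex. We keep $x^V$ and $y^V$, which satisfy $\partial x^V=Uy^V+V^ly'^V$.

Consider a triple, with $\partial x=Uy+Vy'$. By \eqref{model},
\begin{gather*}
\partial x^\circ=U(x^V+y^\circ)+V(x^U+y'^\circ),\\
\partial(x^V+y^\circ)=V(y^U+y'^V),\qquad\partial(x^U+y'^\circ)=U(y^U+y'^V).
\end{gather*}
Again we have a subcomplex with four generators. We keep $y^V,y^\circ,y^U,x^U,y'^U$, which satisfy $\partial y^\circ=Uy^V+Vy^U$ and $\partial x^U=Uy^U+Vy'^U$.

By \eqref{notshort} and \eqref{model}, the generators we have kept span a subcomplex. It is complementary to the sum of the four-generator subcomplexes, and it is a standard complex. Compared with $C(a)$, each singleton has become a staircase $(1,-1)$, each triple has become a staircase $(1,-1,1,-1)$, and each pair is unchanged. An arrow that is not short has become $x^U\to U^ky^U$ or $x^V\to V^ly'^V$. Its length has grown by one if it ends at a sink, and is unchanged otherwise. This is the sequence in the statement. Being a standard summand, it represents $[P_t(K)]$.

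By symmetry, $x_0$ is active exactly when $x_m$ is. The first and last generators of the new complex are $x_0^V$ and $x_m^U$ in that case, and $x_0$ and $x_m$ otherwise. Up to an overall shift, the Alexander grading is given by $A(x^U)=A(x)-1$, $A(x^\circ)=A(x)$ and $A(x^V)=A(x)+1$, since these values make \eqref{model} homogeneous. The formula for $\tau$ now follows from Theorem \ref{dhst}(4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{inequality}]
Let $v,r,u$ be the generators of $C(1,-1)$, with $\partial r=Uv+Vu$. For a generator $x$ of $C(a)$ with $\partial x=U^ky+V^ly'$, set
\[F(r\otimes x)=x^\circ,\qquad F(v\otimes x)=x^V+U^{k-1}y^\circ,\qquad F(u\otimes x)=x^U+V^{l-1}y'^\circ.\]
The terms $U^{k-1}y^\circ$ and $V^{l-1}y'^\circ$ are included only when $k\geq2$ and $l\geq2$, respectively. Recall that $y^\circ$ and $Uy^V$ vanish if $y$ is a sink. By \eqref{model}, both $\partial F$ and $F\partial$ send $v\otimes x$ to $U^ky^V+V^ly'^V$, and the case of $u\otimes x$ is symmetric. Both send $r\otimes x$ to the right-hand side of the last line of \eqref{model}, which is zero if $x$ is a sink. So $F\colon C(1,-1)\otimes C(a)\to C'$ is a homogeneous chain map.

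If $x_0$ is active, then modulo $U$ the map $F$ sends $v\otimes x_0$ to $x_0^V$, the first generator of the standard summand. Hence $F$ is local.
\end{proof}

\subsection{Proof of Lemma \ref{bigons}}\label{sec:bigons}
\begin{proof}
A bigon that misses $z$ lifts to the universal cover of $\Sigma\setminus\{z\}$, which is a plane. There $\Gamma$ lifts to a tree and $\beta$ lifts to embedded lines. The word \eqref{word} is cyclically reduced, so each lift of $\alpha$ is an embedded line that follows a geodesic of the tree. We fix a lift $\hat\beta$ and find the bigons between $\hat\beta$ and each lift $\hat\alpha$.

\emph{The edges that $\hat\beta$ crosses.} Each arc in \eqref{arcs} cuts the square in two. Push it onto the boundary of the square, across the piece that does not contain $z$. The arcs $R_7R_6$ and $R_5R_8$ stay within a single edge. The other seven become, in order,
\[\mathsf{EN},\quad\mathsf{SENWS},\quad\mathsf{NWS},\quad\mathsf{NES},\quad\mathsf{NESWN},\quad\mathsf{NWS},\quad\mathsf{NE},\]
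where the first and last letter of each word stand for parts of edges. Concatenate these paths. We find a vertical line in the tree, which we call the \emph{axis}, with one vertex $v$ for each period of $\hat\beta$. In that period $\hat\beta$ crosses the tree at the following points, in this order. Each point lies on the last edge of the indicated path from $v$.
\[
\begin{array}{c|c|c|c|c|c|c|c}
\text{points}&O&1&4&7,\,6&3&2&5,\,8\\ \hline
\text{path}&\mathsf{W}&\mathsf{N}&\mathsf{ENWS}&\mathsf{ENWWS}&\mathsf{ENWS}&\mathsf{N}&\mathsf{NWS}
\end{array}
\]
The vertex of the next period is directly north of $v$.

\emph{Lifts that miss the axis.} Such a lift may miss $\hat\beta$, or meet it in just one of the sets $\{e_3,e_4\}$, $\{e_6,e_7\}$, $\{e_5,e_8\}$. The only other possibility is that it contains the last edges of both $\mathsf{ENWS}$ and $\mathsf{ENWWS}$ for the same $v$. It then goes up an edge $e$, west along an edge $y$, and down $f=q(y)$. The intersection points along $\hat\alpha$ are
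\begin{equation}\label{four1}
e_3,\ e_4,\ f_7,\ f_6.
\end{equation}

\emph{Lifts that meet the axis.} Such a lift contains $k\geq0$ edges $e^1,\dots,e^k$ of the axis, listed upwards. On them it meets $\hat\beta$ at $e^1_1,e^1_2,\dots,e^k_1,e^k_2$. At each end it leaves the axis along a horizontal edge. If $k=0$, we regard the western end as the bottom one.

If it leaves westwards along $y$, then it meets $\hat\beta$ at $y$, next at $q(y)_8$ and $q(y)_5$ if $q(y)$ exists, and nowhere further.

If it leaves eastwards along $x$, it can meet $\hat\beta$ again only by following $\mathsf{ENWS}$ or $\mathsf{ENWWS}$. In both cases the letters $\mathsf{ENW}$ represent an arrow $x\to Uy$ of length one. The second path requires that $y=x_0$, that $d=0$, and that a vertical arrow starts at $x_m$. But then $a_1=1$, so $a_m=-1$ and the vertical arrow ends at $x_m$. So the second path does not occur. The first path occurs exactly when $x\to Uy$ is short. In that case $q(x)$ exists by \eqref{short}, so this is the top end and $e^k=q(x)$. The further intersection points are $q(y)_4$ and $q(y)_3$.

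Comparing with the table, we see that the intersection points come in the same order on the two lines, with one exception. If $\hat\alpha$ leaves westwards along $y$ at the top and $f=q(y)$ exists, then its last four points are
\begin{equation}\label{four2}
e^k_2,\ y,\ f_8,\ f_5,
\end{equation}
and $\hat\beta$ visits the last three of them in the opposite order.

\emph{The bigons.} A bigon between two embedded lines is determined by its corners, and the winding numbers of its boundary do not take both signs. Where the points come in the same order on both lines, consecutive points bound embedded bigons, which lie on alternate sides of $\hat\beta$. Points that are not consecutive therefore bound no bigon. For the same reason, no bigon joins a point before $e^k_2$ to a point after it in \eqref{four2}.

In both \eqref{four1} and \eqref{four2}, four points $P_1,P_2,P_3,P_4$ of $\hat\alpha$ appear on $\hat\beta$ as $P_1,P_4,P_3,P_2$, up to reversal. The lines then cut out a quadrilateral and two adjacent bigons $P_2P_3$ and $P_3P_4$. The union of the quadrilateral with either of these is a bigon, with corners $P_1P_4$ or $P_1P_2$. These four bigons use all the pairs of points of opposite sign, so there are no others.

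The pairs of corners that we have found are exactly those in (i)--(v). Their directions and weights are read off from Figure \ref{fig}, as follows.
\begin{itemize}
\item A bigon in (i) covers $w$ once, in the half-disc cut off by $R_7R_6$, or by $R_5R_8$ in the case of $e_5\to Ue_8$.
\item A bigon in (ii) is the corner of the square cut off by $OR_1$ or $L_8O$. It misses $w$.
\item A bigon in (iii) covers $w$ twice: once in the part of a square above $R_2L_5$, and once in the half-disc cut off by $R_5R_8$ in the square to its left.
\item A bigon in (iv) is the part of a square above a stripe. It covers $w$ once.
\item A bigon in (v) covers the same two copies of $w$ as one in (iii), and a third in the part of a square outside $L_1L_4$.\qedhere
\end{itemize}
\end{proof}

\section{The remaining case}\label{sec:remaining}
When $\epsilon(K)=1$ and $2\tau(K)\leq t$, we have proved that the iterates are independent, but not that they span a summand. The next proposition shows that the group $\KL$ does not always suffice in this range.

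\begin{prop}\label{divisible}
Suppose that the sequence $a$ of a knot $J$ satisfies $a_1>0$ and $a_1>|a_i|$ for $1<i<m$. If $t\geq\max\{2\tau(J),4\tau(J)\}$, then $[M_t^n(J\#J)]=2[M_t^n(J)]$ for all $n\geq0$.
\end{prop}
\begin{proof}
We first show that $2[J]$ is the concatenation $(a,a)$. Let $C=C(a)$. The generators $x_0$ and $x_m$ are cycles, and $x_0\otimes C+C\otimes x_m$ is a copy of $C(a,a)$ in $C\otimes C$. Define a retraction $\pi$ onto it, invariant under exchanging the two factors, as follows. Put $\pi(x_0\otimes y)=x_0\otimes y$ and $\pi(y\otimes x_m)=y\otimes x_m$ for all $y$. On products of the inner generators $x_1,\dots,x_{m-1}$ put $\pi=\pi_U+\pi_V$, where
\begin{align*}
\pi_U(x_1\otimes y)&=U^{a_1-k}\,x_0\otimes x&&\text{for each arrow }x\to U^ky\text{ between inner generators},\\
\pi_V(y\otimes x_{m-1})&=V^{a_1-k}\,x\otimes x_m&&\text{for each arrow }x\to V^ky\text{ between inner generators}.
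\end{align*}
Up to exchanging the factors, all other values of $\pi_U$ and $\pi_V$ are zero.

By symmetry it suffices to check that $\pi$ is a chain map modulo $V$, where $\pi_V$ vanishes. The only nontrivial cases are $x_1\otimes x_1$, $x_1\otimes x$ and $x_1\otimes y$, for $x\to U^ky$ as above. Both $\pi\partial$ and $\partial\pi$ send these to $0$, $0$ and $U^{a_1}x_0\otimes y$. So $C(a,a)$ is a summand of $C\otimes C$.

By the assumption on $t$, the first and last generators are sinks both for $J$ and for $J\#J$. The middle generator of $C(a,a)$ is a sink too. So if Theorem \ref{formula} sends $a$ to $a'$, then it sends $(a,a)$ to $(a',a')$. The knot $M_t(J)$ again satisfies the hypotheses, because $a_1'=a_1+1$ and $\tau$ is unchanged. Hence $(a',a')=2[M_t(J)]$, and the result follows by induction.
\end{proof}

For example, if $t\geq4$, every iterate $M_t^n(T\#T)$ is divisible by two in $\KL$. No homomorphism that factors through $\KL$ can show that these knots span a summand.

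For $t=0$ one would need a knot $J$ as in Proposition \ref{divisible} with $\tau(J)\leq0$. The sequence
\[(4,-3,-3,1,-1,1,-1,1,-1,1,-1,3,3,-4)\]
is symmetric, has $\tau=0$, and satisfies the condition on $a_1$. Its standard complex lifts to a complex over $\F[U,V]$: set $\partial x_0=\partial x_{14}=UVx_7$, add $U^3V^2x_4+U^4Vx_6$ to $\partial x_1$, and add $U^2V^3x_{10}+UV^4x_8$ to $\partial x_{13}$. We do not claim that it comes from a knot in $S^3$. To extend Theorem \ref{main}(2) to all knots with $\epsilon\neq0$, one would have to show that it does not, or else use invariants that do not factor through $\KL$.

\end{document}
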